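\documentclass[12pt]{article}
\usepackage[margin=2.75cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{prop}{Proposition}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}

\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fd}{{\mathfrak d}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\G}{{\cal G}}
\newcommand{\Or}{{\cal O}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\red}{/\!/}

\begin{document}

\begin{center}\LARGE
{\bf On the symplectic groupoids of Poisson\\ homogeneous spaces of compact groups}
\end{center}
\begin{center}
Claude\\
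Autonomous unpublished manuscript
\end{center}
\vspace{8mm}

\centerline{\bfseries Abstract}
\noindent We determine, as a symplectic manifold, the source simply connected groupoid of every Poisson homogeneous space $M$ of every compact connected Poisson Lie group $K$. It is a reduction of $T^*K\times\Or\times\bar\Or$, where $\Or$ is a coadjoint orbit of a closed subgroup of $K$. It is symplectomorphic to $T^*M$ with its canonical form if and only if some symplectic leaf of $M$ has trivial second homotopy group. All quotients by coisotropic subgroups have this property. This answers, for compact groups, a question of Bonechi, Ciccoli, Staffolani and Tarlini.

\bigskip
\noindent{\bf Keywords:} Symplectic groupoids, Poisson homogeneous spaces, Poisson Lie groups, Coisotropic subgroups, Momentum maps.

\noindent{\bf MSC:} 53D17, 53D20, 22A22, 53C35

\section{Introduction}

The quantization of a Poisson manifold $M$ through its symplectic groupoid starts from the geometric quantization of the manifold of arrows. It therefore requires knowing which symplectic manifold this is. Near the units it is always the cotangent bundle $T^*M$. For the torus with a constant Poisson structure the identification is global, and this is the basis of Weinstein's construction of the noncommutative torus \cite{We}. The homogeneous spaces of compact quantum groups are natural candidates for a similar treatment.

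Poisson Lie groups were integrated by Lu and Weinstein \cite{LW}. Bonechi, Ciccoli, Staffolani and Tarlini \cite{BCST} integrated their quotients by a coisotropic subgroup $H$, under a completeness hypothesis on $H$ and its dual $H^\perp$. Related constructions appear in \cite{Lu2,St,FI}. Bursztyn, Iglesias-Ponte and Lu \cite{BIL} then proved that all Poisson homogeneous spaces are integrable, and \'Alvarez \cite{Alv} extended this to Dirac homogeneous spaces. These works produce the groupoid as a quotient, and do not identify its symplectomorphism type. The last section of \cite{BCST} asks when it is symplectomorphic to $T^*M$ with the canonical form. A diffeomorphism is given there when $H$ is a Poisson subgroup and $H^\perp$ is of exponential type, and it is made explicit for the standard Podle\'s sphere in \cite{BCST2}.

We solve this problem for compact groups, with no hypothesis on the multiplicative Poisson structure, on the stabilizer, or on the homogeneous Poisson structure. Let $M=K/H$ be a Poisson homogeneous space of a compact connected Poisson Lie group. We find a closed subgroup $C$ with $H\subset C\subset K$, such that $\Or=C/H$ is a coadjoint orbit of $C$, and we prove that the source simply connected groupoid of $M$ is symplectomorphic to
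\[
(T^*K\times\Or\times\bar\Or)\red C .
\]
The universal cover of every symplectic leaf of $M$ is homotopy equivalent to $\Or$. It follows that the groupoid is $T^*M$ exactly when one leaf has $\pi_2=0$ (Theorem \ref{main}). A point is such a leaf, so for compact groups the groupoids of \cite{BCST} are always cotangent bundles. This covers the examples that motivated that paper: the embeddable Podle\'s spheres, odd spheres and Grassmannians. For noncompact groups we settle only the smooth version of the question, in the complete case.

Two tools are borrowed. One is Alekseev's linearization of Poisson Lie momentum maps \cite{A,AMW,AM}, which already contains the case $M=K$ for simple $K$. The other is the Liouville flow argument of Karshon and Ziltener \cite{KZ}. The latter needs an exact symplectic form, and the form on the groupoid is in general not exact. The new step is to obtain the linearized groupoid by reduction from a larger, exact, Hamiltonian space. Its construction rests on a study of the orbits of the Drinfeld subgroup in a symmetric space of nonpositive curvature.

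Section 2 collects notation and formulas. Section 3 describes a groupoid for a homogeneous space of any Poisson Lie group. Section 4 treats compact groups and contains the main theorem and examples. Section 5 discusses what remains open.

\section{Preliminaries}

We write $\alpha,\beta$ for source and target, and compose $x_1,x_2$ when $\beta(x_1)=\alpha(x_2)$. The Poisson tensor of a symplectic form $\omega$ sends a covector $\zeta$ to the vector $v$ with $\iota_v\omega=\zeta$. A symplectic groupoid integrates $(M,\pi)$ if $\alpha$ is a Poisson map. A source simply connected (ssc) integration is unique up to isomorphism \cite{MX}. Momentum maps $\Psi$ are equivariant and satisfy $\iota_a\omega=d\langle\Psi,a\rangle$, where $\iota_a$ is contraction with the fundamental vector field of $a$. The symbol $\red$ denotes reduction at zero, and $L^0$ is the identity component of a group $L$.

\subsection{Poisson homogeneous spaces}

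Let $G$ be a connected Poisson Lie group and $G^*$ its simply connected dual. Let $\fd=\fg\oplus\fg^*$ be the double Lie algebra, with its invariant scalar product $\langle\,,\rangle$. Let $(M=G/H,\pi)$ be a Poisson homogeneous space, and $\rho_m:\fg\to T_mM$ the infinitesimal action. By Drinfeld's theorem \cite{Dr,EL},
\begin{equation}\label{drinfeld}
\fl_m=\{x+\rho_m^*\zeta\ :\ x\in\fg,\ \zeta\in T_m^*M,\ \rho_m x=\pi(\zeta,\cdot)\}
\end{equation}
is a Lagrangian subalgebra of $\fd$, and $\fl_{gm}=\Ad_g\fl_m$. We put $\fl=\fl_{eH}$, so that $\fl\cap\fg=\fh$. Conversely, every $H$-invariant Lagrangian subalgebra with $\fl\cap\fg=\fh$ arises in this way. The quotient by a coisotropic subgroup corresponds to $\fl=\fh\oplus\fh^\perp$, and then $\pi(eH)=0$.

\subsection{Forms on the double}

The following calculus is standard \cite{AMM,Se}. Let $D$ be a connected group with Lie algebra $\fd$ and Maurer--Cartan forms $\theta^L,\theta^R$. Put $\chi=\frac1{12}\langle\theta^L,[\theta^L,\theta^L]\rangle$. For maps from a manifold to $D$ we define the 2-forms
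\[
(a|b)=\tfrac12\langle a^*\theta^L,b^*\theta^R\rangle,\qquad
(a_1|\cdots|a_k)=\sum_{i<k}(a_1\cdots a_i|a_{i+1}).
\]
The form $(a|b)$ vanishes if $a$ or $b$ is constant, or if both take values in one subgroup with isotropic Lie algebra. The form $\chi$ also vanishes on such a subgroup, and it changes sign under inversion. We have $(uav^{-1}|vbw^{-1})=(a|b)$ for constant $u,v,w$. Moreover
\begin{gather}
(a|b)+(ab|c)=(a|bc)+(b|c),\label{cocycle}\\
d(a_1|\cdots|a_k)=\sum_i a_i^*\chi-(a_1\cdots a_k)^*\chi .\label{dform}
\end{gather}
For $z,z'\in\fd$ put $\varepsilon(a;z,z')=\frac12\langle z,a^*\theta^R\rangle+\frac12\langle z',a^*\theta^L\rangle$. If a vector field $v$ satisfies $da_i(v)=z_{i-1}a_i-a_iz_i$, with $z_i\in\fd$, then
\begin{equation}\label{contraction}
\iota_v(a_1|\cdots|a_k)=\varepsilon(a_1\cdots a_k;z_0,z_k)-\sum_i\varepsilon(a_i;z_{i-1},z_i).
\end{equation}
For $k=2$ this follows from $a_1^*\theta^L(v)=\Ad_{a_1}^{-1}z_0-z_1$ and $a_2^*\theta^R(v)=z_1-\Ad_{a_2}z_2$. The general case follows by induction.

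Let $A_s$ be the pullback of $\theta^R$ by the map $\nu\mapsto e^{s\nu}$ from $\fd$ to $D$. The radial homotopy operator applied to $\exp^*\chi$ gives the $\Ad$-invariant form
\[
\varpi_\nu(v,w)=\tfrac12\int_0^1\langle\nu,[A_sv,A_sw]\rangle\,ds .
\]
Since $A_s[z,\nu]=z-\Ad_{e^{s\nu}}z$ and $[A_sw,\nu]=w-\Ad_{e^{s\nu}}w$, it satisfies, for the adjoint action,
\begin{equation}\label{varpi}
d\varpi=\exp^*\chi,\qquad \iota_z\varpi=d\langle\nu,z\rangle-\varepsilon(e^\nu;z,z).
\end{equation}

\subsection{Exact Hamiltonian spaces}

We need a variant of the theorem of \cite{KZ}, and include the short proof.

\begin{lem}\label{liouville}
Let a compact group act on $(W,\omega)$ with proper momentum map $\Psi$. Suppose that $Z=\Psi^{-1}(0)$ is a Lagrangian submanifold and a deformation retract of $W$. Then there is an equivariant symplectomorphism $T^*Z\to W$ that is the identity on $Z$ and intertwines the momentum maps.
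\end{lem}

\begin{proof}
The equivariant Lagrangian neighbourhood theorem gives such a map $\Phi_0$ on a disc bundle around the zero section. It transports to a neighbourhood of $Z$ the primitive $\tau_0$ of the canonical form whose Liouville field is the Euler field. Since $H^2(W,Z;\R)=0$, the germ of $\tau_0$ along $Z$ extends to a primitive $\tau$ of $\omega$. By averaging we take $\tau$ invariant. The functions $\langle\Psi,a\rangle+\iota_a\tau$ are locally constant and vanish on $Z$, so they vanish.

Define $V$ by $\iota_V\omega=\tau$. Then $V$ is invariant and $V(\Psi)=\Psi$. As $\Psi$ is proper, the flow $\varphi_t$ of $V$ is complete, and every trajectory enters every neighbourhood of $Z$ as $t\to-\infty$. Hence $\Phi(p)=\varphi_t\Phi_0(e^{-t}p)$ is independent of $t$ for large $t$, and defines an equivariant diffeomorphism $T^*Z\to W$. It preserves the primitives, hence the symplectic forms and the momentum maps.
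\end{proof}

\section{The symplectic groupoid of a homogeneous space}

In this section $G$ is arbitrary. Up to conventions the groupoid below is that of \cite{BIL}. We give proofs because we also need the form on its translates.

Suppose we are given a connected group $D$ with Lie algebra $\fd$, a group $L$ with Lie algebra $\fl$, and homomorphisms
\begin{equation}\label{datum}
G\to D,\qquad G^*\to D,\qquad H\to L\to D
\end{equation}
that integrate the inclusions and induce the same map $H\to D$. We omit these maps from the notation.

Such data always exist after replacing $G$ by its universal cover and $H$ by its preimage. Take $D$ simply connected, and let $\tilde L$ be the simply connected group of $\fl$. The group $H$ acts on $\fl$, hence on $\tilde L$, and there is a homomorphism $\tilde L\rtimes H\to D$, $(l,h)\mapsto lh$. Its kernel has Lie algebra $\{(-a,a):a\in\fh\}$. Let $L$ be the quotient of $\tilde L\rtimes H$ by the identity component of this kernel.

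For $d_1,d_2\in D$ define
\begin{gather*}
\Omega_{d_1,d_2}=\{(g_1,l,\gamma,g_2)\in G\times L\times G^*\times G\ :\ g_1d_1^{-1}l\,d_2=\gamma g_2\},\\
\omega=(g_1|d_1^{-1}l\,d_2)-(\gamma|g_2).
\end{gather*}
Since $(\gamma,g_2)\mapsto\gamma g_2$ is a local diffeomorphism, $\Omega_{d_1,d_2}$ is a manifold and its projection to $G\times L$ is a local diffeomorphism. By (\ref{dform}), $\omega$ is closed.

\begin{lem}\label{kernel}
The kernel of $\omega$ consists of the tangent vectors with $\delta\gamma=0$ and $\delta g_i=-g_ib_i$, where $b_i\in\fg\cap\Ad_{d_i}^{-1}\fl$ for $i=1,2$.
\end{lem}

\begin{proof}
Put $\fm=\Ad_{g_1d_1^{-1}}\fl=\Ad_{\gamma g_2d_2^{-1}}\fl$. Describe a tangent vector $v$ by
\[
x=\delta g_1\,g_1^{-1},\quad u=\Ad_{g_1d_1^{-1}}(\delta l\,l^{-1}),\quad
\xi=\delta\gamma\,\gamma^{-1},\quad y=\Ad_\gamma(\delta g_2\,g_2^{-1}).
\]
These lie in the Lagrangian subspaces $\fg,\fm,\fg^*,\Ad_\gamma\fg$, and the only constraint is $x+u=\xi+y$. For two tangent vectors,
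\[
2\omega(v,v')=\langle x,u'\rangle-\langle u,x'\rangle-\langle\xi,y'\rangle+\langle y,\xi'\rangle .
\]
Using $\langle x+u,x'+u'\rangle=\langle\xi+y,\xi'+y'\rangle$ we get
\begin{equation}\label{omega}
\omega(v,v')=\langle x,u'\rangle-\langle\xi,y'\rangle=\langle y,\xi'\rangle-\langle u,x'\rangle .
\end{equation}
Thus $v$ is in the kernel if and only if there is $w\in\fd$ such that
\[
\langle x,u'\rangle-\langle\xi,y'\rangle=\langle w,x'+u'-\xi'-y'\rangle
\]
for all unconstrained $x',u',\xi',y'$ in the four subspaces. Such a $w$ is orthogonal to $\fg$ and to $\fg^*$, so it is zero. The condition becomes $x\in\fg\cap\fm$ and $\xi\in\fg^*\cap\Ad_\gamma\fg=0$. Then $y=x+u$ is an arbitrary element of $\fm\cap\Ad_\gamma\fg$, which is the claim.
\end{proof}

Write $\Omega=\Omega_{e,e}$. The group $H\times H$ acts on $\Omega$ by
\[
(h_1,h_2)(g_1,l,\gamma,g_2)=(g_1h_1^{-1},h_1lh_2^{-1},\gamma,g_2h_2^{-1}).
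\]
The action is free and proper, as it is so on the two factors $G$.

\begin{prop}\label{groupoid}
The quotient $\G(M)=\Omega/(H\times H)$ is a Hausdorff symplectic groupoid integrating $(M,\pi)$. Its source and target are $g_1H$ and $g_2H$, its units are $[g,e,e,g]$, and
\[
[g_1,l,\gamma,g_2]\,[g_2,l',\gamma',g_3]=[g_1,ll',\gamma\gamma',g_3].
\]
\end{prop}

\begin{proof}
The product is well defined, the inverse of $[g_1,l,\gamma,g_2]$ is $[g_2,l^{-1},\gamma^{-1},g_1]$, and $\alpha$ is a submersion. Smoothness of the product follows by using local sections of $G\to M$. The form $\omega$ is invariant, and by Lemma \ref{kernel} its kernel is tangent to the orbits and has their dimension. So it descends to a symplectic form. From (\ref{cocycle}),
\begin{align*}
(g_1|ll')&=(g_1|l)+(\gamma g_2|l')=(g_1|l)+(\gamma|g_2l')+(g_2|l')-(\gamma|g_2),\\
(\gamma\gamma'|g_3)&=(\gamma|\gamma'g_3)+(\gamma'|g_3).
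\end{align*}
Subtracting and using $g_2l'=\gamma'g_3$ shows that $\omega$ is multiplicative.

Finally let $m=g_1H$ and $\zeta\in T_m^*M$, and choose $x$ with $x+\rho_m^*\zeta\in\fl_m$. Let $v$ be the tangent vector with components $(x,\,-x-\rho_m^*\zeta,\,-\rho_m^*\zeta,\,0)$. By (\ref{omega}), $\iota_v\omega=\alpha^*\zeta$. By (\ref{drinfeld}), $d\alpha(v)=\rho_mx=\pi(\zeta,\cdot)$. Hence $\alpha$ is Poisson.
\end{proof}

\section{The compact case}

Throughout this section $G=K$ is compact and connected.

\subsection{The double of a compact group}

The dressing vector fields are complete on $K$, hence on its universal cover $\tilde K$. By Lu's theorem \cite{Lu}, the simply connected double is then the product $K^*\tilde K$, with unique factorization. The kernel of $\tilde K\to K$ is central in it \cite[\S3.1]{BCST}. Let $D$ be the quotient by this kernel. Then $K$ and $K^*$ are closed subgroups of $D$, and the multiplication $K^*\times K\to D$ is a diffeomorphism. Put $X=D/K$ and $o=eK$.

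The Lagrangian complements of $\fk$ in $\fd$ form an affine space, on which $K$ has a fixed point $\fp$. The scalar product identifies $\fp$ with $\fk^*$. Since $\langle[\fp,\fp],\fk\rangle=\langle\fp,[\fp,\fk]\rangle=0$, we have $[\fp,\fp]\subset\fk$. Fix a $K$-invariant Euclidean norm on $\fp$. It makes $X\simeq K^*$ a simply connected Riemannian symmetric space, on which $D$ acts properly by isometries.

\begin{lem}\label{hadamard}
The space $X$ has nonpositive curvature. In particular $(\nu,k)\mapsto e^\nu k$ is a diffeomorphism $\fp\times K\to D$, and every compact subgroup of $D$ fixes a point of $X$.
\end{lem}

\begin{proof}
The kernel of the action of $\fk$ on $\fp$ is the centre $\mathfrak z$ of $\fk$, which is central in $\fd$. The symmetric Lie algebra $\fd/\mathfrak z$ is a sum of ideals of Euclidean, noncompact and compact type \cite[Ch.~V]{He}. We must exclude the last. Take its preimage in $\fd$, and let $\fu$ be the derived algebra of this preimage. It is a compact semisimple ideal of $\fd$.

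Formula (\ref{dform}), applied to the factorization $D=K^*K$, shows that $\chi$ is exact on $D$. Its pullback to the compact simply connected group of $\fu$ is exact and bi-invariant, hence zero. As $\fu=[\fu,\fu]$, this says that $\fu$ is isotropic. Then $\langle[\fu,\fu],\fd\rangle=\langle\fu,[\fu,\fd]\rangle=0$, so $\fu=0$. The remaining statements are the Cartan--Hadamard theorem and Cartan's fixed point theorem.
\end{proof}

\subsection{The Drinfeld subgroup}

We use two classical results \cite[Ch.~XV, XVI]{Ho}. The first is Malcev's: a connected Lie subgroup is closed if it contains the closure of each of its one-parameter subgroups. The second concerns a Lie group with finitely many components. Such a group has a maximal compact subgroup $C$, and every compact subgroup is conjugate into $C$. The group is diffeomorphic to $C\times\R^m$, and its quotient by $C$ is $C$-equivariantly diffeomorphic to a linear representation.

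Let $L^0\subset D$ be the connected subgroup with Lie algebra $\fl$. It is normalized by $H$, and we put $L=HL^0$. For $x\in X$ let $\fs_x\subset\fl$ be the isotropy algebra, and $N_x\subset T_xX$ the orthogonal complement of $\fl\cdot x$. The scalar product of $\fd$ identifies $T_xX$ with the dual of the isotropy algebra of $\fd$ at $x$. As $\fl$ is Lagrangian, it identifies $\fl\cdot x$ with the annihilator of $\fs_x$. Hence, equivariantly,
\begin{equation}\label{normal}
N_x\simeq\fs_x^* .
\end{equation}

\begin{lem}\label{closed}
The subgroup $L$ is closed in $D$ and has finitely many components.
\end{lem}

\begin{proof}
Since $H$ is compact and $H^0\subset L^0$, it suffices to show that $L^0$ is closed. Every point near $x$ is an $L^0$-translate of a point $\exp_x\nu$, with $\nu\in N_x$ small. For small $\nu$, a complement of $\fs_x$ in $\fl$ maps isomorphically onto a complement of the tangent space of $\exp_xN_x$ at this point, whereas $\fs_x$ is tangent to $\exp_xN_x$. So the isotropy algebra at $\exp_x\nu$ is the stabilizer of $\nu$ in $\fs_x$. By (\ref{normal}) it contains a maximal abelian subalgebra of the compact Lie algebra $\fs_x$.

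It follows that the $L^0$-conjugacy class of the maximal abelian subalgebras of $\fs_x$ is locally constant in $x$, hence constant. For $x=o$ we have $\fs_o=\fh$, and these subalgebras generate compact tori. So they do for every $x$.

Suppose $a\in\fl$ generates a non-closed one-parameter subgroup of $D$. Its closure is a torus, which fixes some point $x$. Then $a$ lies in a maximal abelian subalgebra of $\fs_x$, so the closure lies in $L^0$. Malcev's theorem applies.
\end{proof}

A maximal compact subgroup of $L$ fixes a point of $X$, and by maximality it is the stabilizer of that point in $L$. The $L$-orbit of this point is closed. Let $e^{-\lambda}o$, with $\lambda\in\fp$, be a point of the orbit nearest to $o$. Define
\begin{equation}\label{centre}
L'=e^{\lambda}Le^{-\lambda},\qquad C=K\cap L',\qquad N=\{\nu\in\fp:\ \nu\perp\fl'\cdot o\},
\end{equation}
where $\perp$ refers to the Euclidean norm. Then $C$ is a maximal compact subgroup of $L'$. By (\ref{normal}) for $\fl'$, the scalar product identifies $N$ with $\fc^*$, equivariantly under $C$. The point $o$ is a point of $L'o$ nearest to $e^\lambda o$, so $\lambda\in N$. If $H$ is maximal compact in $L$ we choose the orbit $Lo$, so that $\lambda=0$ and $C=H$.

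The next lemma is the key to the construction. We write $C_\nu$ for the stabilizer of $\nu$ in $C$.

\begin{lem}\label{stabilizer}
For every $\nu\in N$, the stabilizer of $e^\nu o$ in $L'$ is $C_\nu$.
\end{lem}

\begin{proof}
This stabilizer $S$ is compact and contains $C_\nu$. Since $N\simeq\fc^*$, the group $C_\nu$ contains a maximal torus $T$ of $C$. Let $Q$ be the identity component of the centralizer of $T$ in $L'$. The fixed set of $T$ in $L'/C$ is connected, being diffeomorphic to a vector space. Its tangent spaces are spanned by the $T$-invariant elements of $\fl'$. So the orbits of $Q$ in it are open, and $Q$ acts transitively on it.

The compact group $S\supset T$ fixes a point of $L'/C$, which we can therefore write as $zC$ with $z\in Q$. Thus $S'=z^{-1}Sz$ is contained in $C$. Write
\[
z^{-1}e^\nu=e^{\nu'}k,\qquad \nu'\in\fp,\ k\in K.
\]
The group $S'$ fixes $e^{\nu'}o$, so it fixes $\nu'$.

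We claim that $\nu$ and $\nu'$ define the same linear form on $\fc$. By Lemma \ref{hadamard} the centralizer of $T$ in $D$ is $D^T=\exp(\fp^T)K^T$, and $K^T$ is connected. Let $b\in\ft$. The form $\langle b,\theta^L\rangle$ on $D^T$ is bi-invariant and closed, and it vanishes on the deformation retract $K^T$. It is therefore the differential of a homomorphism $f:D^T\to\R$ that is trivial on $K^T$. Since $b\in\fl'$ and $\fl'$ is isotropic, $f$ is also trivial on $Q$. Hence
\[
\langle b,\nu\rangle=f(z^{-1}e^\nu)=f(e^{\nu'}k)=\langle b,\nu'\rangle .
\]
Both $\nu$ and $\nu'$ are $T$-invariant, and a $T$-invariant form on $\fc$ is determined by its restriction to $\ft$. This proves the claim.

So $S'$ fixes the image of $\nu$ in $\fc^*$, and $S'\subset C_\nu\subset S$. The compact Lie groups $S'$ and $S$ have the same dimension and the same number of components, so they are equal.
\end{proof}

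\begin{cor}\label{fibre}
We have $H=K\cap L=C_\lambda$, and $\Or=C/H$ is a connected coadjoint orbit of $C$. The groupoid $\G(M)$ defined by $(D,L)$ is the bundle $K\times_H(L/H)$ over $M$, and $L/H$ is homotopy equivalent to $\Or$. In particular $\G(M)$ is ssc.
\end{cor}

\begin{proof}
The group $C_\lambda$ commutes with $e^\lambda$. So Lemma \ref{stabilizer} gives $K\cap L=C_\lambda$ and $K\cap L^0=(C^0)_\lambda$. Coadjoint stabilizers of a compact connected group are connected, so $K\cap L^0=H^0$ and $K\cap L=H$. From $L'=HL'^0$ we get $C=HC^0$. Thus $\Or$ is a coadjoint orbit of $C^0$, and it is simply connected.

Since $D=K^*K$ we have $\Omega\simeq K\times L$, which gives the description of $\G(M)$. Finally $L/H\simeq L'/H$ is a bundle over the contractible space $L'/C$, with fibre $\Or$.
\end{proof}

\subsection{An exact Hamiltonian space}

We now replace the two occurrences of $\lambda$ in $L=e^{-\lambda}L'e^{\lambda}$ by independent variables. On
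\[
P=K\times L'\times N\times N\ \ni\ (g,l,\nu_1,\nu_2)
\]
define $\mu:P\to\fp$ and $g':P\to K$ by
\begin{equation}\label{hexagon}
g\,e^{-\nu_1}\,l\,e^{\nu_2}=e^\mu g' ,
\end{equation}
and put
\[
\omega_P=(g|e^{-\nu_1}|l|e^{\nu_2})-(e^\mu|g')+\mu^*\varpi+\nu_1^*\varpi-\nu_2^*\varpi .
\]
The group $K\times C\times C$ acts on $P$ by
\[
(k,c_1,c_2)(g,l,\nu_1,\nu_2)=(kgc_1^{-1},\,c_1lc_2^{-1},\,\Ad_{c_1}\nu_1,\,\Ad_{c_2}\nu_2).
\]
Under this action $\mu$ becomes $\Ad_k\mu$ and $g'$ becomes $kg'c_2^{-1}$. Hence $\omega_P$ is invariant.

For $\nu\in\fp$ write $e^\nu=\gamma(\nu)\kappa(\nu)$, with $\gamma(\nu)\in K^*$ and $\kappa(\nu)\in K$. By (\ref{dform}) and (\ref{varpi}),
\[
\sigma=\varpi+(\gamma|\kappa)
\]
is a closed 2-form on $\fp$. The submanifold of $P$ on which $\nu_1,\nu_2$ are fixed is the manifold $\Omega_{e^{\nu_1},e^{\nu_2}}$ of the group $L'$, with $g_1=g$, $\gamma=\gamma(\mu)$ and $g_2=\kappa(\mu)g'$. By (\ref{cocycle}) we have $(\gamma|g_2)=\mu^*(\gamma|\kappa)+(e^\mu|g')$. So on this submanifold
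\begin{equation}\label{slice}
\omega_P=\omega+\mu^*\sigma .
\end{equation}

\begin{prop}\label{P}
The form $\omega_P$ is symplectic, and $\Psi=(\mu,\nu_1,-\nu_2)$ is a proper momentum map. As a Hamiltonian space, $P$ is isomorphic to $T^*(K\times C)$, by a map that is the identity on $K\times C\times0\times0$.
\end{prop}

\begin{proof}
The form is closed by (\ref{dform}) and (\ref{varpi}). Let $(a,b_1,b_2)\in\fk\oplus\fc\oplus\fc$. We apply (\ref{contraction}) to the left side of (\ref{hexagon}) with the sequence $(a,b_1,b_1,b_2,b_2)$, and to the right side with $(a,a,b_2)$. The terms for the total product cancel. Those for $g,l,g'$ vanish, because $\fk$ and $\fl'$ are isotropic and contain $\fc$. What remains is
\[
\varepsilon(e^\mu;a,a)+\varepsilon(e^{\nu_1};b_1,b_1)-\varepsilon(e^{\nu_2};b_2,b_2).
\]
Adding the contractions (\ref{varpi}) we obtain
\begin{equation}\label{moment}
\iota_{(a,b_1,b_2)}\omega_P=d\langle\mu,a\rangle+d\langle\nu_1,b_1\rangle-d\langle\nu_2,b_2\rangle .
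\end{equation}

Let $v\in\ker\omega_P$. By (\ref{moment}), $v$ is annihilated by $d\mu$, $d\nu_1$ and $d\nu_2$. By (\ref{slice}) it then lies in the kernel of $\omega$ on $\Omega_{e^{\nu_1},e^{\nu_2}}$. Lemma \ref{stabilizer} gives $\fk\cap\Ad_{e^{\nu_i}}^{-1}\fl'=\fc_{\nu_i}$. So by Lemma \ref{kernel}, $v$ is the fundamental vector of some $(0,b_1,b_2)$ with $b_i\in\fc_{\nu_i}$. Now (\ref{moment}) gives $d\langle\nu_1,b_1\rangle=d\langle\nu_2,b_2\rangle$. Since $\nu_1,\nu_2$ are independent coordinates in $\fc^*$, we get $b_1=b_2=0$. Hence $\omega_P$ is nondegenerate.

If $\mu,\nu_1,\nu_2$ are bounded, then (\ref{hexagon}) confines $l$ to a compact subset of $D$. Since $L'$ is closed, $\Psi$ is proper. Its zero level is $K\times C\times0\times0$. This has half the dimension of $P$, and on it $\omega_P=(g|l)=0$. It is a deformation retract of $P$, because $C$ is one of $L'$. Lemma \ref{liouville} concludes the proof.
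\end{proof}

\subsection{The normal form}

The group $C\times C$ acts freely on $P$, and we reduce at the value $(\lambda,-\lambda)$. The stabilizer of this value is $H\times H$. The level set $\nu_1=\nu_2=\lambda$ is identified with $\Omega\simeq K\times L$ by $l\mapsto e^{-\lambda}le^\lambda$. By (\ref{slice}) the reduced space is therefore
\begin{equation}\label{reduced}
(\G(M),\omega'),\qquad \omega'=\omega+\mu^*\sigma .
\end{equation}
It is a Hamiltonian $K$-space with proper momentum map $\mu$. Since $K\cap L=H$, the set $\mu^{-1}(0)$ is the manifold of units. The term $\mu^*\sigma$ is removed by Alekseev's argument \cite{A,AMW}, which we give in the generality needed here.

\begin{lem}\label{moser}
There is a symplectomorphism $(\G(M),\omega')\to(\G(M),\omega)$ that fixes every unit.
\end{lem}

\begin{proof}
We first show that, for $\nu\in\fp$ and $a\in\fk$,
\begin{equation}\label{gauge}
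\sigma_\nu([a,\nu],\cdot)=\langle a,\cdot\rangle\ \text{ on }\fp\quad\Longrightarrow\quad a=0 .
\end{equation}
Apply (\ref{reduced}) to the homogeneous space $K$ itself, for which $L=K^*$ and $C=\{e\}$. Here $K$ acts freely on $\G(K)=K\times K^*$, and $\mu$ is onto. At a point where $\mu=\nu$, the hypothesis of (\ref{gauge}) says that $\iota_a\omega=\iota_a\omega'-\iota_a\mu^*\sigma=0$. Since $\omega$ is nondegenerate, $a=0$.

Return to $M$. For $t\in[0,1]$ define closed forms on $\fp$ by $(\sigma_t)_\nu=t\,\sigma_{t\nu}$. Put $\omega_t=\omega'-\mu^*\sigma_t$, so that $\omega_0=\omega'$ and $\omega_1=\omega$. Suppose $\iota_v\omega_t=0$ at some point, and let $a\in\fk$ represent the covector $\sigma_t(d\mu(v),\cdot)$. Then $\iota_v\omega'=d\langle\mu,a\rangle$, so $v$ is the fundamental vector of $a$ and $d\mu(v)=[a,\mu]$. Thus $\langle a,\cdot\rangle=\sigma_{t\mu}([a,t\mu],\cdot)$, and $a=0$ by (\ref{gauge}). So every $\omega_t$ is symplectic.

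The radial homotopy operator gives primitives $\eta_t$ of $\partial_t\sigma_t$ that vanish at the origin. Define $v_t$ by $\iota_{v_t}\omega_t=\mu^*\eta_t$. At each point $\iota_{v_t}\omega'$ is the pullback by $\mu$ of a covector, so $v_t$ is tangent to the $K$-orbits. It therefore preserves the proper function $|\mu|^2$, and its flow exists for $t\in[0,1]$. This flow pulls $\omega_t$ back to $\omega_0$, and it fixes $\mu^{-1}(0)$ pointwise.
\end{proof}

\begin{thm}\label{main}
Let $K$ be a compact connected Poisson Lie group, and let $M=K/H$ be any Poisson homogeneous space. Let $C$ be as in (\ref{centre}), and let $\Or=C/H$ be the coadjoint orbit of $\lambda\in\fc^*$.
\begin{itemize}
\item[$i$)] The ssc symplectic groupoid $\G(M)$ is symplectomorphic to
\[
(T^*K\times\Or\times\bar\Or)\red C,
\]
where $C$ acts diagonally, by right translations on $K$.
\item[$ii$)] The universal cover of every symplectic leaf of $M$ is homotopy equivalent to $\Or$.
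\item[$iii$)] The following conditions are equivalent:
\begin{itemize}
\item[$a$)] $\G(M)$ is symplectomorphic to $T^*M$ with its canonical form;
\item[$b$)] $\G(M)$ is homotopy equivalent to $M$;
\item[$c$)] some symplectic leaf of $M$ has $\pi_2=0$;
\item[$d$)] $H$ is a maximal compact subgroup of $L$.
\end{itemize}
When they hold, the symplectomorphism can be chosen to send the unit at $m$ to the zero covector at $m$, for every $m\in M$.
\end{itemize}
\end{thm}

\begin{proof}
$i$) By (\ref{reduced}), Lemma \ref{moser} and Proposition \ref{P}, $\G(M)$ is symplectomorphic to the reduction of $T^*(K\times C)$ by $C\times C$ at $(\lambda,-\lambda)$. The map $(k,c_1,c_2)\mapsto(kc_1^{-1},c_1c_2^{-1})$ identifies $K\times C$ with the quotient of $K\times C\times C$ by diagonal right translations of $C$. It is equivariant for the left translations of $K\times C\times C$. Hence
\[
T^*(K\times C)=(T^*K\times T^*C\times T^*C)\red C .
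\]
Reducing the two factors $T^*C$ at $\lambda$ and $-\lambda$ gives $\Or$ and $\bar\Or$, in some order.

$ii$) The source fibre at $gH$ is $L/H$. It is a principal bundle over the leaf through $gH$, and the structure group is the isotropy group $I\simeq K^*\cap gLg^{-1}$. Since $K^*$ acts freely on $X$, Lemma \ref{hadamard} shows that it has no nontrivial compact subgroup. So $I^0$ is contractible. By Corollary \ref{fibre}, $(L/H)/I^0$ is then homotopy equivalent to $\Or$. In particular it is simply connected, so it is the universal cover of the leaf.

$iii$) Condition $d$) holds if and only if $H=C$, that is, if and only if $\Or$ is a point. Otherwise $\Or$ is a simply connected compact symplectic manifold of positive dimension, so $\pi_2(\Or)$ has positive rank. Thus $c$) and $d$) are equivalent by $ii$). The bundle $\G(M)\to M$ has a section, so $\pi_2(\G(M))=\pi_2(M)\oplus\pi_2(\Or)$. As $\pi_2(M)$ has finite rank, $b$) implies $d$). Clearly $a$) implies $b$).

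Assume $d$), so that $\lambda=0$ and $C=H$. The reduction of $T^*(K\times H)$ at zero is the cotangent bundle of $(K\times H)/(H\times H)=M$. This proves $a$). The last assertion holds because the maps of Proposition \ref{P} and Lemma \ref{moser} are the identity on $K\times H$ and on the units, respectively.
\end{proof}

\begin{cor}\label{embeddable}
Suppose that $\pi$ vanishes at some point, as it does for every quotient by a closed coisotropic subgroup. Then $T^*M$, with its canonical symplectic form, carries the structure of a ssc symplectic groupoid integrating $(M,\pi)$, whose units are the zero section.
\end{cor}

\subsection{Examples}

Corollary \ref{embeddable} applies to all flag manifolds with the Bruhat--Poisson structure, to the Podle\'s spheres whose bivector has a zero, and to the odd spheres and Grassmannians obtained from coisotropic subgroups. Condition $d$) also holds for the symmetric spaces of \cite{FL}. There $L$ is a real form of the complexification of $K$, and $H$ is its maximal compact subgroup.

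If $H$ is finite then so is $C$, because $H=C_\lambda$ contains a maximal torus of $C$. So every homogeneous Poisson structure on $K$ itself is integrated by $T^*K$. This includes the tori of \cite{We}.

For an intermediate case, take $K=SU(3)$ with the standard structure, so that $D=SL(3,{\mathbb C})$. Let $L'=SU(2,1)$. Then $C=S(U(2)\times U(1))$ and $N=i\fc$. For $\lambda\in N$ regular in $\fc^*$, the subalgebra $\Ad_{e^{-\lambda}}\fl'$ defines a homogeneous Poisson structure on the full flag manifold. Its groupoid is $(T^*SU(3)\times S^2\times\bar S^2)\red C$, and every leaf has $\pi_2={\mathbb Z}$.

Every model in Theorem \ref{main} occurs. Given a closed subgroup $C\subset K$ and $\lambda\in\fc^*$ with connected orbit, take the zero Poisson structure on $K$. Then $D=K\ltimes\fk^*$, and we put $L'=C\ltimes\fc^\perp$ and $H=C_\lambda$.

\subsection{Comparison with the construction in \cite{BCST}}

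In \cite{BCST} the space is $H\backslash K$, with $H$ connected and coisotropic. Group inversion identifies it with $K/H$, reversing the sign of the Poisson structures. Since $K$ is complete, the groupoid constructed there has as source fibre the connected subgroup $H^\perp\subset K^*$. This subgroup is assumed there to be closed. In our setting this is automatic, since $H^\perp=(K^*\cap L)^0$. It is also contractible, by the proof of Theorem \ref{main} $ii$). The groupoid of \cite{BCST} is therefore ssc, and by uniqueness it is the one described in Corollary \ref{embeddable}.

\section{Concluding remarks}

Compactness cannot simply be dropped from Theorem \ref{main}. The additive group $\mathfrak{su}(2)^*$ with its linear Poisson structure is complete and has a zero. Its ssc groupoid is $T^*SU(2)$, which is not homotopy equivalent to $\R^3$. In the complete case the topology of the source fibre is the only obstruction to a diffeomorphism. The equivariant map $\fh^\perp\to H^\perp$ used in \cite{BCST} is not needed.

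\begin{prop}
Let $G$ be complete and simply connected, and let $L$ be the group constructed after (\ref{datum}). Then $\G(M)$ is ssc, and it is diffeomorphic to $T^*M$ if and only if $L/H$ is contractible.
\end{prop}

\begin{proof}
Since $D=G^*G$, we have $\G(M)=G\times_H(L/H)$. The fibre $L/H$ is the quotient of $\tilde L$ by the connected subgroup with Lie algebra $\fh$, so it is simply connected. For $k\ge2$ we have $\pi_k(\G(M))=\pi_k(M)\oplus\pi_k(L/H)$, and $\pi_k(M)$ is finitely generated. This gives necessity.

Conversely, the quotient of a connected Lie group by a closed connected subgroup is a vector bundle over a compact manifold \cite{Mo}. So a contractible $L/H$ is diffeomorphic to $\R^m$. The diffeomorphism group of $\R^m$ deformation retracts onto $O(m)$ \cite{Stw}, so a bundle with fibre $\R^m$ and a section is isomorphic to the normal bundle of that section. The unit section is Lagrangian, and its normal bundle is $T^*M$.
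\end{proof}

We do not know whether, for noncompact complete $G$, this diffeomorphism can always be chosen symplectic. Our argument depends on the properness of the momentum map, which is lost in that case.

In the compact case, the fibres of $T^*M$ give a real polarization without singularities on each groupoid of Corollary \ref{embeddable}. We do not claim that it is multiplicative, and its relation to the singular polarization of \cite{BCST2} remains to be understood.

\end{document}
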